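\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\Large\bf Uniform connection formulas for the $\lambda$ generalized\\[2pt]
Ising correlations at every lattice site}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We expand the $\lambda$ generalized Ising correlations about $T_c$ in an
explicit convergent series, for every site of the anisotropic square lattice
and every complex $\lambda$. We prove that the convergence is uniform in the
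site and the anisotropy as long as the scaled distance is bounded, and we find
the large distance behaviour of the connection coefficients in every direction.
\end{abstract}

\section{Introduction}

The $\lambda$ generalized correlations of the square lattice Ising model are
obtained by giving the weight $\lambda^m$ to the $m$ particle term of the form
factor expansion of \cite{wmtb}. We use the elliptic form of this expansion
\cite{pt,yamada}, which is reviewed in section 3.1 of \cite{ongp}.

Put $s_h=\sinh(2E_h/k_BT)$ and $s_v=\sinh(2E_v/k_BT)$. Let $k=1/(s_hs_v)$ for
$T<T_c$ and $k=s_hs_v$ for $T>T_c$. With ${\bf K},{\bf K}'$ the complete
elliptic integrals of modulus $k$, set
\begin{equation}
t=k^2,\qquad
p=e^{-\pi{\bf K}/{\bf K}'}=\frac{1-t}{16}+\frac{(1-t)^2}{32}+\cdots,\qquad
L=-2\ln p,
\label{nome}
\end{equation}
\begin{equation}
f(x)=\sqrt k\,\sn({\bf K}'x/\pi,k)=\tanh\frac x2\prod_{m=1}^\infty
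\frac{(1-p^{2m}e^x)(1-p^{2m}e^{-x})}{(1+p^{2m}e^x)(1+p^{2m}e^{-x})}.
\label{fdef}
\end{equation}
The anisotropy is measured by the angle $\theta\in(0,\pi/2)$ for which
$-f(2\ii\theta)^2=s_h/s_v$. For two spins which are $M\ge0$ horizontal steps
and $N\ge0$ vertical steps apart, let
$w(x)=f(x-\ii\theta)^{M+N}f(x+\ii\theta)^{M-N}$ and
\begin{equation}
S(\lambda)=\sum_{m=0}^\infty\frac{\lambda^m}{m!}\Big(\frac{f'(0)}{\pi}\Big)^m
\int_{[0,L]^m}\prod_{i<j}f(x_i-x_j)^2\prod_{i=1}^m w(x_i)\,dx_i .
\label{Sdef}
\end{equation}
This is an entire function of $\lambda$. The generalized correlations below and
above $T_c$ are
\begin{equation}
C^-=\tfrac12(1-t)^{1/4}\,[S(\lambda)+S(-\lambda)],\qquad
C^+=\tfrac12(t^{-1}-1)^{1/4}\,[S(\lambda)-S(-\lambda)],
\label{Cdef}
\end{equation}
and at $\lambda=1$ they are the Ising correlations. Throughout we write
\begin{equation}
\lambda=\cos(\pi\sigma/2).
\end{equation}

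For $M=N$ fixed and $0<\sigma<1$, McCoy \cite{mccoy} determined the constants
in the behaviour of $C^-$ at $t=1$. His formulas may be arranged as
\begin{equation}
\begin{split}
C^-=(1-t)^{\sigma^2/4}\Big[&K(\sigma)\Big(1-\frac{1-\sigma^2}{8}(1-t)\Big)
+K(2-\sigma)(1-t)^{1-\sigma}\\
&+K(2+\sigma)(1-t)^{1+\sigma}+\mathcal E\Big],
\end{split}
\label{mccoyform}
\end{equation}
where $\mathcal E=O((1-t)^{2-\sigma})$ and
\begin{equation}
K(\sigma)=2^{-\sigma^2}\prod_{j=1}^N
\frac{\Gamma(j+\sigma/2)\Gamma(j-\sigma/2)}{\Gamma(j+1/2)\Gamma(j-1/2)}.
\label{Kdiag}
\end{equation}
We extend (\ref{mccoyform}) to all orders, all sites, all complex $\lambda$ and
both sides of $T_c$. Our main concern is the remainder. We bound it with
constants that do not depend on the site or on the anisotropy, so that one
formula covers both fixed separations and the scaling region.

We describe a site by its rapidities \cite{baxter}. Since
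$f(x+\ii\pi)=1/f(x)$, we have
\begin{equation}
w(x)=\prod_{j=1}^{2n}f(x-\ii\theta_j),\qquad
\theta_1\le\theta_2\le\dots\le\theta_{2n}<\theta_1+\pi .
\label{rap}
\end{equation}
Here $n=\max(M,N)$. The rapidity $\theta$ occurs $M+N$ times, and the other
$|M-N|$ rapidities equal $-\theta$ if $M\ge N$ and $\pi-\theta$ if $M<N$.
Everything below is proved for an arbitrary set of rapidities (\ref{rap}), and
we call any such set a \emph{site}. Uniformity in the site therefore includes
uniformity in $\theta\in(0,\pi/2)$.

The integrand of (\ref{Sdef}) has period $L$ in each variable. Hence $S$ is
unchanged when a common constant is added to the $\theta_j$, provided that they
stay in $(-\pi,\pi)$. We use this to arrange that
\begin{equation}
\sum_je^{\ii\theta_j}=2R\ge0,\qquad \theta_1\le0\le\theta_{2n},
\label{norm}
\end{equation}
and we put $\bar R=\max(R,1)$. Let $\alpha_j=\ii\theta_{2j-1}$,
$\beta_j=\ii\theta_{2j}$ and
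\begin{equation}
P_q=\sum_{j=1}^n\big(e^{q\alpha_j}-(-1)^qe^{q\beta_j}\big)\quad(q\ge1),
\qquad z_q=P_q/2R\quad(q\ \mbox{odd},\ n\ge1).
\end{equation}
The number $R$ is the distance, and the $z_q$ describe the direction and the
anisotropy. On the square lattice
\begin{equation}
Re^{\ii\phi}=M\cos\theta+\ii N\sin\theta,\qquad
\re z_3=2\cos2\theta\cos2\phi-\cos4\phi,
\label{square}
\end{equation}
where the first relation also defines the polar angle $\phi$. On the diagonal
$R=N$ and $z_q=1$.

The connection coefficients are built from the function
\begin{equation}
g_\sigma(x)=\frac{1}{\pi\sin(\pi\sigma/2)}\,\frac{\sinh(\sigma x/2)}{\sinh x}.
\end{equation}
A \emph{mode} is a triple $\nu=(s,\varepsilon,\delta)$ with $s=1,3,5,\dots$ and
$\varepsilon,\delta=\pm1$. We attach to it
\begin{equation}
\mu_\nu=s+\varepsilon\sigma/2,\qquad c_\nu=\frac1{\pi\sin\pi\mu_\nu},\qquad
e_\nu(x)=e^{-\delta\mu_\nu x}.
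\end{equation}
For a finite set $U$ of modes, let $s(U),\varepsilon(U),\delta(U)$ be the sums
of the three labels over $U$, and let
\begin{equation}
\Phi_U=\frac{\det\big[g_\sigma(\alpha_i-\beta_j)
-\sum_{\nu\in U}c_\nu e_\nu(\alpha_i-\beta_j)\big]_{i,j=1}^n}
{\det\big[g_1(\alpha_i-\beta_j)\big]_{i,j=1}^n}.
\label{PhiU}
\end{equation}
When rapidities coincide, the ratio is understood as a limit. Finally define
$B_j(\sigma)$ by
\begin{equation}
\sum_{j=0}^\infty B_j(\sigma)p^{2j}
=\mathcal N(p)\sum_{U:\ \varepsilon(U)=\delta(U)=0}p^{2s(U)}\Phi_U,
\label{Bdef}
\end{equation}
\begin{equation}
\mathcal N(p)=\prod_{m=1}^\infty(1-p^{2m})\,
\exp\sum_{q=1}^\infty\frac{|P_q|^2p^{2q}}{q(1-p^{2q})}.
\label{Ndef}
\end{equation}
Each $B_j$ is a finite combination of the $\Phi_U$. It is meromorphic in
$\sigma$, with poles only at even integers. The first two are
\begin{equation}
B_0(\sigma)=\frac{\det[g_\sigma(\alpha_i-\beta_j)]}{\det[g_1(\alpha_i-\beta_j)]},
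\qquad B_1(\sigma)=(4R^2-1)B_0(\sigma).
\label{B0}
\end{equation}
For the exponents we write
\begin{equation}
a(\sigma)=(\sigma^2-1)/4,\qquad a_{l,j}=a(\sigma+4l)+2j .
\end{equation}

We can now state the results.

\begin{theorem}[connection formula]\label{t1}
For every site, every $0<t<1$ and every $\sigma\in\C\setminus2\Z$,
\begin{equation}
S(\lambda)=\sum_{l\in\Z}\sum_{j=0}^\infty B_j(\sigma+4l)\,p^{a_{l,j}},
\label{res1}
\end{equation}
and the series converges absolutely.
\end{theorem}

The series for $S(-\lambda)$ is obtained by replacing $\sigma$ by $\sigma+2$,
so (\ref{res1}) gives both $C^-$ and $C^+$.

\begin{theorem}[uniform convergence]\label{t2}
Let $\Omega\subset\C\setminus2\Z$ be compact, and let $\rho>0$, $0<p_0<1$ and
$b\in\Rl$. There is a constant $C$, depending only on these data, such that
\begin{equation}
\sum_{l,j:\ \re a_{l,j}\ge b}\big|B_j(\sigma+4l)\,p^{a_{l,j}}\big|
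\le C\,(\bar Rp)^b
\label{res2}
\end{equation}
for all $\sigma\in\Omega$, all sites, and all $p\le p_0$ with $Rp\le\rho$.
\end{theorem}

In particular, for $0<\sigma<1$ the formula (\ref{mccoyform}) holds at every
site, with
\begin{equation}
K(\sigma)=2^{-\sigma^2}B_0(\sigma),\qquad
|\mathcal E|\le C_\sigma\,\bar R^{(\sigma^2-1)/4}\big(\bar R(1-t)\big)^{2-\sigma}
\quad\mbox{when }\bar R(1-t)\le\tfrac12 .
\end{equation}

The values $\lambda=\pm1$, where $\sigma$ is an even integer, are reached by a
limit. One first adds the terms of (\ref{res1}) whose exponents have the same
limit. Each such group tends to a power of $p$ times a polynomial in $\ln p$.
We show that Theorem \ref{t1} holds for the grouped series. So does Theorem
\ref{t2}, with the exponent $b$ on the right of (\ref{res2}) replaced by any
smaller number.

\begin{theorem}[large distance]\label{t3}
For $\sigma\notin2\Z$ and $j\ge0$ there are polynomials $\mathsf c_{j,i}$ in
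the variables $z_q,\bar z_q$ with $3\le q\le2i+1$ such that, for every $J$,
\begin{equation}
B_j(\sigma)=R^{a(\sigma)+2j}\Big[\sum_{i=0}^{J-1}\mathsf c_{j,i}R^{-2i}
+O(R^{-2J})\Big].
\label{res3}
\end{equation}
The error is uniform over all sites with $R\ge1$, and locally uniform in
$\sigma$. For $j=0$ the value $\sigma=0$ is also allowed, and with $G$ the
Barnes function,
\begin{equation}
\begin{split}
B_0(\sigma)={}&\frac{G(1/2)G(3/2)}{G(1+\sigma/2)G(1-\sigma/2)}\,
R^{(\sigma^2-1)/4}\\
&\times\Big[1-\frac{1-\sigma^2}{768R^2}
\big(3(1-\sigma^2)+(9-\sigma^2)\re z_3\big)+O(R^{-4})\Big].
\end{split}
\label{res4}
\end{equation}
\end{theorem}

By (\ref{res4}), at large $R$ each term of (\ref{res1}) with $j=0$ has the
exact order $(Rp)^{\re a_{l,0}}$. The dependence on $R$ in (\ref{res2}) is
therefore sharp, and the condition that $Rp$ be bounded cannot be dropped. The
last result has no such condition. It compares $S$ with the scaling function
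\begin{equation}
\mathcal G(r;\lambda)=\sum_{m=0}^\infty\frac{1}{m!}\Big(\frac{\lambda}{2\pi}\Big)^m
\int_{\Rl^m}\prod_{i<j}\tanh^2\frac{x_i-x_j}2\prod_{i=1}^me^{-8r\cosh x_i}dx_i .
\label{Gdef}
\end{equation}

\begin{theorem}[all temperatures]\label{t4}
Let $0\le\re\sigma\le1$. For all sites with $R\ge1$ and all $0<t<1$,
\begin{equation}
|S(\pm\lambda)-\mathcal G(r;\pm\lambda)|\le
C_\sigma\,R^{-2}\,r^{\re a(\sigma)}e^{-r/2},\qquad r=Rp .
\label{res5}
\end{equation}
\end{theorem}

As $\sigma$ ranges over this strip, $\pm\lambda$ ranges over all complex
numbers.

Section 2 describes earlier work, and section 3 compares the formulas with
cases that were already known. Theorem \ref{t1} is proved in section 4,
Theorem \ref{t2} in section 5, and Theorems \ref{t3} and \ref{t4} in section 6.

\section{History}

The parameter $\lambda$ first appeared in the scaling limit. There the
correlations are expressed through Painlev\'e III \cite{wmtb}. The exponent
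$\sigma$ and the ratio of the first two amplitudes were found by McCoy, Tracy
and Wu \cite{mtw}, and the normalizing constant by Tracy \cite{tracy}.

On the lattice the diagonal correlation satisfies Painlev\'e VI \cite{jm}. For
generic monodromy the connection problem of that equation was solved by Jimbo
\cite{jimbo} and by Its, Lisovyy and Prokhorov \cite{ilp}. The Ising case is
not generic. McCoy \cite{mccoy} treated it by induction on $N$. He started from
the theta function formulas for $N=0,1$ \cite{ongp,boukraa} and used the Toda
type relation of Mangazeev and Guttmann \cite{mg}. The paper \cite{mg} also
gives the nearest neighbour function, from which other sites can be reached one
at a time by quadratic recursions.

The shape of (\ref{res1}), a sum of one function over shifts of $\sigma$, is
the one found by Gamayun, Iorgov and Lisovyy \cite{gil} for Painlev\'e tau
functions, among them the Ising scaling function. Gavrylenko and Lisovyy
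\cite{gl} obtained such series by expanding a Fredholm determinant over finite
sets of modes, and our sum over $U$ follows that idea. We use no differential
equation. Our starting point is the determinant formula of Frobenius
\cite{frob}, which Iorgov and Lisovyy \cite{il} applied to Ising form factors.

More was known for $\lambda=1$. Reyes Mart\'{\i}nez \cite{reyes} gave finite
formulas for correlations with arbitrary rapidities. The logarithmic form of
the expansion at a fixed site is described in \cite{ongp}. Au-Yang and Perk
\cite{ayp} computed the large distance expansion at $T_c$. Claeys, Its and
Krasovsky \cite{cik} proved asymptotics on the diagonal which are uniform up to
$T_c$. Chelkak, Izyurov and Mahfouf \cite{cim} proved universality of the
scaling limit on isoradial graphs. For general $\lambda$ we know of no earlier
bound on the remainder in (\ref{mccoyform}) which is uniform in the distance,
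even on the diagonal.

\section{Special cases}

The evaluation of $B_0$ in section 3.1 will be used in section 6. The other
cases are checks.

\subsection{The diagonal $M=N$}

In \cite{mccoy} the diagonal function is defined, following \cite{lm}, as
$(1-t)^{1/4}\exp\sum_{m\ge1}\lambda^{2m}F^{(2m)}$ with
\begin{equation}
F^{(2m)}=\frac{(-1)^{m+1}}{m(2\pi)^{2m}}\oint\prod_{j=1}^{2m}
\frac{\zeta_j^N\,d\zeta_j}{1-\zeta_j\zeta_{j+1}}
\big[(1-k\zeta_j)(1-k/\zeta_j)\big]^{(-1)^j/2}.
\label{LM}
\end{equation}
Here $\zeta_{2m+1}=\zeta_1$, and the contours are circles of radius between $k$
and $1$. We check that this is the $C^-$ of (\ref{Cdef}).

For an even number of variables,
$\mathrm{Pf}[f(x_i-x_j)]=\prod_{i<j}f(x_i-x_j)$ \cite{pt}. So the even part of
$S$ is $\det(1+\lambda F)$, where $F$ acts on $L^2(-{\bf K},{\bf K})$ with
kernel $(k/\pi)\sn(u-v)(k\sn^2v)^N$. The addition theorem
\[
\sn(u-v)=\frac{\sn u\cn v\dn v-\sn v\cn u\dn u}{1-k^2\sn^2u\sn^2v}
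\]
splits $F$ as $F_1-F_2$. The operator $F_1$ maps even functions to odd ones and
annihilates odd functions, and $F_2$ does the opposite. For small $\lambda$ it
follows that
$\ln\det(1+\lambda F)=\sum_m(-1)^{m+1}\lambda^{2m}\tr(F_1F_2)^m/m$. The
substitution $\zeta=k\sn^2u$ gives
\[
\tr(F_1F_2)^m=\pi^{-2m}\int_{[0,k]^{2m}}\prod_{j=1}^{2m}
\frac{\zeta_j^N\,d\zeta_j}{1-\zeta_j\zeta_{j+1}}
\big[(1-k\zeta_j)(k/\zeta_j-1)\big]^{(-1)^j/2}.
\]
Collapsing the contours of (\ref{LM}) onto the cut $[0,k]$ produces the same
integral, with a factor $(2\ii)(-2\ii)=4$ for each pair of variables. Thus the
two definitions agree.

On the diagonal all the $\theta_j$ vanish. For $0<\sigma<2$, $B_0$ is then the
$N\times N$ Hankel determinant of the moments of the weight
\[
\frac1{\cosh\pi\xi+\lambda}=\frac1{2\pi^2}
\Big|\Gamma\Big(\frac{2+\sigma}4+\frac{\ii\xi}2\Big)
\Gamma\Big(\frac{2-\sigma}4+\frac{\ii\xi}2\Big)\Big|^2,
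\]
divided by its value at $\sigma=1$; see (\ref{gfourier}) below. This is a
continuous Hahn weight. By \cite[section 9.4]{kls}, the squared norm of its
monic polynomial of degree $j-1$ depends on $\sigma$ only through the factor
$\Gamma(j+\sigma/2)\Gamma(j-\sigma/2)$. Hence $2^{-\sigma^2}B_0$ is the product
(\ref{Kdiag}). That product gives
\[
\frac{K(2-\sigma)}{K(\sigma)}=\frac{2N+\sigma}{16\sigma}\,\hat s,\qquad
\hat s=16^\sigma\prod_{j=1}^N\frac{2j-\sigma}{2j+\sigma},
\]
which is the second constant of \cite{mccoy}. Writing (\ref{Kdiag}) in terms of
Barnes functions and using their asymptotic series, we get
\begin{equation}
B_0(\sigma)=\frac{G(1/2)G(3/2)\,N^{a(\sigma)}}{G(1+\sigma/2)G(1-\sigma/2)}
\Big[1-\frac{(1-\sigma^2)(3-\sigma^2)}{192N^2}+O(N^{-4})\Big].
\label{diagasym}
\end{equation}

\subsection{The sites $(0,0)$ and $(1,0)$}

At $(0,0)$ every $\Phi_U$ equals $1$, and the triple product identity turns
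(\ref{res1}) into
\[
C^-=\sum_{l\in\Z}p^{(l+\sigma/2)^2}\Big/\sum_{l\in\Z}p^{l^2}.
\]
By Jacobi's imaginary transformation this is the ratio of theta functions
given in \cite{boukraa}. At $(1,0)$ we have
\[
B_0(\sigma)=\frac{\sin\sigma\theta}{\sin\theta\,\sin(\pi\sigma/2)} .
\]
For $\sigma\to0$ and $\theta=\pi/4$ this tends to Onsager's value $1/\sqrt2$.

\subsection{The case $\lambda=0$}

Here $S=1$ and $\sigma=1$. The coefficient of $p^2$ in (\ref{res1}) is
$B_1(1)+B_0(3)$, and it must vanish. Therefore $B_0(3)=1-4R^2$ at every site.
At $\sigma=3$ the two explicit terms of (\ref{res4}) are
$-4R^2\,[1-1/(4R^2)]$, in agreement.

\subsection{The Ising case $\lambda=1$}

The critical correlation is $B_0(0)$. By (\ref{res4}) and (\ref{square}) it
equals
\[
G(1/2)G(3/2)\,R^{-1/4}\Big[1+
\frac{-1+3\cos4\phi-6\cos2\theta\cos2\phi}{256R^2}+O(R^{-4})\Big],
\]
which is the beginning of the expansion of \cite{ayp}.

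\subsection{The scaling limit}

Let $R\to\infty$ with $r=Rp$ fixed. Theorem \ref{t2} allows us to take this
limit term by term in (\ref{res1}). The result is the series (\ref{Gseries})
below, which has the form predicted in \cite{gil}. The Barnes factor in
(\ref{res4}) becomes the constant of \cite{tracy}. In \cite{mccoy} it was
observed that the large $N$ behaviour of (\ref{Kdiag}) reproduces this
constant. Theorem \ref{t2} justifies the exchange of limits behind that
observation, in every direction and to all orders.

\section{The Frobenius determinant}

We prove Theorem \ref{t1}. Suppose first that $|\re\sigma|<2$, that
$\sigma\ne0$, and that the rapidities are distinct. Write
$D(x)=g_1(x)=1/(2\pi\cosh(x/2))$. We have
\begin{equation}
g_\sigma(x)=\frac1{2\pi}\int_{\Rl}\frac{e^{\ii\xi x}\,d\xi}{\cosh\pi\xi+\lambda}
\qquad(|\im x|<\pi),
\label{gfourier}
\end{equation}
\begin{equation}
g_\sigma(x)=\sum_{\nu:\ \delta=\pm1}c_\nu e_\nu(x)\qquad(\pm\re x>0),
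\label{gmodes}
\end{equation}
where the two signs in (\ref{gmodes}) are the same. For $|\omega|=1$ let
$g^\omega_\sigma(x)=\sum_{l\in\Z}\omega^lg_\sigma(x+lL)$ and
$D^\omega=g_1^\omega$. Summing geometric series, we get for $|\re x|<L$
\begin{equation}
g^\omega_\sigma(x)=g_\sigma(x)+\sum_\nu\frac{y_\nu}{1-y_\nu}\,c_\nu e_\nu(x),
\qquad y_\nu=\omega^\delta p^{2\mu_\nu}.
\label{gomega}
\end{equation}

Put $Q=\prod_{m\ge1}(1-p^{2m})$ and
\begin{gather*}
\Theta_\pm(x)=(e^{x/2}\pm e^{-x/2})\prod_{m\ge1}(1\pm p^{2m}e^x)(1\pm p^{2m}e^{-x}),\\
\vartheta(z)=\sum_{l\in\Z}p^{l^2}z^l=Q\prod_{m\ge1}(1+p^{2m-1}z)(1+p^{2m-1}/z).
\end{gather*}
Then $f=\Theta_-/\Theta_+$ and $f'(0)=Q^2/\Theta_+(0)$. Moreover
\[
D^\omega(x)=\frac{Q^2}{\pi}\,
\frac{\vartheta(e^x/\omega)}{\vartheta(-\omega)\,\Theta_+(x)},
\]
because the two sides have the same poles and residues, and both are multiplied
by $-1$ under $x\to x+2\pi\ii$ and by $\omega^{-1}$ under $x\to x+L$. For this
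kernel the formula of Frobenius \cite{frob} reads
\begin{equation}
\det[D^\omega(x_i-x'_j)]_{i,j=1}^m=\frac{Q^{2m}}{\pi^m}\,
\frac{\vartheta\big((-1)^{m-1}e^{\sum_i(x_i-x'_i)}/\omega\big)}{\vartheta(-\omega)}\,
\frac{\prod_{i<j}\Theta_-(x_i-x_j)\Theta_-(x'_i-x'_j)}{\prod_{i,j}\Theta_+(x_i-x'_j)}.
\label{frobenius}
\end{equation}
At $p=0$ it is Cauchy's formula for $\det[D(x_i-x_j')]$.

Let $\mathsf D$ be the matrix $[D(\alpha_i-\beta_j)]$. Let $\Delta_m$ be the
determinant (\ref{frobenius}) of order $n+m$ with row variables
$\alpha_1,\dots,\alpha_n,x_1,\dots,x_m$ and column variables
$\beta_1,\dots,\beta_n,x_1,\dots,x_m$. The factors in $\Delta_m$ which involve
only the $\alpha_i$ and $\beta_j$, together with $(Q^2/\pi)^n$, give
$\det\mathsf D$ times
\[
\prod_{l\ge1}\prod_{i,j=1}^n
\frac{(1-p^{2l}e^{\alpha_i-\alpha_j})(1-p^{2l}e^{\beta_i-\beta_j})}
{(1+p^{2l}e^{\alpha_i-\beta_j})(1+p^{2l}e^{\beta_j-\alpha_i})}
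=\frac{Q}{\mathcal N(p)} .
\]
The equality follows by expanding the logarithm. Hence, with
$\Sigma=\sum_j(\alpha_j-\beta_j)$,
\begin{equation}
\Delta_m=\frac{\vartheta\big((-1)^{m+n-1}e^\Sigma/\omega\big)}{\vartheta(-\omega)}\,
\frac{Q\det\mathsf D}{\mathcal N(p)}\,
\Big(\frac{f'(0)}\pi\Big)^m\prod_{i<j}f(x_i-x_j)^2\prod_iw(x_i).
\label{bordered}
\end{equation}

Consider the operator with kernel $D^\omega(x-x')$ on $L^2(0,L)$. Its
eigenfunctions are the $e^{\ii\xi x}$ with $e^{\ii\xi L}=\omega^{-1}$, and its
eigenvalues are $1/\cosh\pi\xi$. By (\ref{gfourier}) and Poisson summation,
$D^\omega(1+\lambda D^\omega)^{-1}$ has the kernel $g^\omega_\sigma(x-x')$. All
of $|\im\alpha_i|$, $|\im\beta_j|$ and $|\im(\alpha_i-\beta_j)|$ are less than
$\pi$, so the Fourier series converge at these complex arguments as well.
Fredholm's formula for minors therefore gives
\begin{equation}
\sum_{m\ge0}\frac{\lambda^m}{m!}\int_{[0,L]^m}\Delta_m\,dx
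=\det(1+\lambda D^\omega)\,\det[g_\sigma^\omega(\alpha_i-\beta_j)].
\label{minor}
\end{equation}
The first factor on the right is
\begin{equation}
\det(1+\lambda D^\omega)=p^{a(\sigma)}\,\frac{Q}{\vartheta(-\omega)}
\prod_\nu(1-y_\nu).
\label{free}
\end{equation}
Indeed, both sides equal $1$ at $\sigma=1$. By (\ref{gomega}), both have the
logarithmic derivative $Lg^\omega_\sigma(0)$ with respect to $\lambda$.

To expand the second factor, define
\begin{equation}
\Phi(\gamma)=\det\Big[g_\sigma(\alpha_i-\beta_j)
+\sum_\nu\gamma_\nu e_\nu(\alpha_i-\beta_j)\Big]\Big/\det\mathsf D .
\label{Phigamma}
\end{equation}
Each mode contributes a matrix of rank one, so $\Phi$ is affine in each
$\gamma_\nu$. Any affine function $\ell$ satisfies
$(1-y)\ell(cy/(1-y))=\ell(0)-y\,\ell(-c)$. Applying this to one mode after
another gives
\begin{equation}
\prod_\nu(1-y_\nu)\,\frac{\det[g^\omega_\sigma(\alpha_i-\beta_j)]}{\det\mathsf D}
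=\sum_U\Phi_U\prod_{\nu\in U}(-y_\nu).
\label{expand}
\end{equation}
To check convergence, take divided differences in the rows and the columns of
(\ref{PhiU}). This shows that $\Phi_U$ extends continuously to coinciding
rapidities. It also shows that, for fixed $n$, $\Phi_U$ is bounded by a
polynomial in $s(U)$, locally uniformly in the rapidities and in
$\sigma\in\C\setminus2\Z$. So the sum in (\ref{expand}) converges absolutely
and locally uniformly for all such $\sigma$ and all $p<1$.

We insert (\ref{bordered}), (\ref{free}) and (\ref{expand}) in (\ref{minor}),
cancel $Q\det\mathsf D/\vartheta(-\omega)$, and average over $|\omega|=1$. The
theta function on the left has mean $1$ for every $m$. On the right only the
sets with $\delta(U)=0$ survive. Thus
\begin{equation}
S(\lambda)=\mathcal N(p)\sum_{U:\ \delta(U)=0}
p^{a(\sigma)+\sigma\varepsilon(U)+2s(U)}\,\Phi_U .
\label{modesum}
\end{equation}
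By analytic continuation and continuity, this holds for all $\sigma\notin2\Z$
and all sites.

If $\delta(U)=0$ then $U$ has an even number of elements. Hence $s(U)$ is even
and $\varepsilon(U)=2l$ for an integer $l$. At least $2|l|$ modes of $U$ share
one value of $\varepsilon$, and each $s$ occurs at most twice among them. So
$s(U)\ge2l^2$. The exponent in (\ref{modesum}) equals
$a(\sigma+4l)+2(s(U)-2l^2)$, and therefore
\[
S(\lambda)=\sum_{l\in\Z}\sum_{j\ge0}B_{l,j}(\sigma)\,p^{a_{l,j}},
\qquad B_{0,j}=B_j .
\]
For nonreal $\sigma$ the exponents are distinct and their real parts tend to
infinity, so $S$ determines the coefficients. Since $\lambda$ is unchanged by
$\sigma\to\sigma+4$, we get $B_{l,j}(\sigma)=B_j(\sigma+4l)$. This extends to
real $\sigma\notin2\Z$ by continuity, and Theorem \ref{t1} is proved.

Finally let $\sigma_0$ be an even integer. Let $S_b(\sigma)$ be the sum of the
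finitely many terms of (\ref{res1}) whose exponent equals $b$ at $\sigma_0$.
For $i\ge0$, integrate $(\sigma-\sigma_0)^iS$ term by term over a small circle
about $\sigma_0$. The result is zero, because $S$ is entire. The group $S_b$
contributes $p^b$ times a polynomial in $\ln p$, and letting $p\to0$ shows that
all these polynomials vanish. So each $S_b$ is regular at $\sigma_0$. Cauchy's
formula now gives $S=\sum_bS_b(\sigma_0)$, with absolute convergence.

\section{The uniform bound}

The determinants (\ref{PhiU}) have order $n$, which is unbounded. We rewrite
them as determinants of operators on the real line. These differ from a simple
reference operator by an amount whose trace norm is bounded independently of
the site.

Fix $\rho\ge1$ and $0<p_0<1$, and put $p_*=\min(p_0,\rho/\bar R)$. Thus
$p_0\le\bar Rp_*\le\rho$. We shall prove that
\begin{equation}
\sup\big|B_j(\sigma+4l)\,p_*^{a_{l,j}}\big|<\infty,
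\label{goal}
\end{equation}
where the supremum is over all sites, all $l$ and $j$, and $\sigma$ in any
compact subset of $\C\setminus2\Z$.

\subsection{The critical weight}

Define
\[
u(x)=\prod_{j=1}^n\frac{\sinh\frac12(x-\alpha_j)}{\cosh\frac12(x-\beta_j)},\qquad
v(x)=\prod_{j=1}^n\frac{\sinh\frac12(x-\beta_j)}{\cosh\frac12(x-\alpha_j)},
\]
and $w_0=uv=\prod_j\tanh\frac12(x-\ii\theta_j)$. We have
$u(x)v(x\pm\ii\pi)=1$. For $\re x>0$,
\begin{equation}
u(x)=e^{-\Sigma/2}\exp\Big(-\sum_{q\ge1}\frac{P_q}{q}e^{-qx}\Big),\qquad
w_0(x)=\exp\Big(-2\sum_{q\ {\rm odd}}\frac{P_q}qe^{-qx}\Big).
\label{useries}
\end{equation}
For $\re x<0$ the same formulas hold with $\bar P_q$ and $-x$ in place of $P_q$
and $x$, and with another prefactor of modulus one in $u$.

\begin{lemma}\label{l1}
At every site $|P_q|\le2qR$ for odd $q$, and $|P_q|\le\pi q$ for even $q$. For
real $x$,
\begin{equation}
|w_0(x)|\le\exp(-2R/\cosh x).
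\label{wbound}
\end{equation}
\end{lemma}

\begin{proof}
For even $q$ we have $|P_q|\le q\sum_j(\theta_{2j}-\theta_{2j-1})\le\pi q$. For
odd $q$, shift the rapidities into $(-\pi/2,\pi/2)$, which does not change
$|P_q|$. Then
\[
|e^{\ii q\theta_j}-\ii^{q-1}e^{\ii\theta_j}|
=2\big|\sin\tfrac{q-1}2(\theta_j-\tfrac\pi2)\big|\le(q-1)\cos\theta_j .
\]
Summing over $j$ gives $|P_q|\le q|P_1|=2qR$.

Now return to the normalization (\ref{norm}). For $x\ne0$,
\[
-\ln|w_0(x)|-\frac{2R}{\cosh x}=\sum_j\psi(\cos\theta_j),\qquad
\psi(y)=\operatorname{artanh}\frac y{\cosh x}-\frac y{\cosh x}.
\]
The function $\psi$ is odd and increasing on $[-1,1]$. If every
$|\theta_j|\le\pi/2$, the sum is nonnegative. Otherwise, after reversing all
signs if necessary, we have $\theta_1=\eta-\pi$ with $0<\eta<\pi/2$, and all the
rapidities lie in $[\eta-\pi,\eta]$. On this interval
\[
\psi(\cos y)\ge\psi(\cos\eta)\,\frac{\sin y}{\sin\eta}.
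\]
Indeed, on $[\eta-\pi,-\pi/2]$, $[-\pi/2,0]$ and $[0,\eta]$ the two sides are
separated by $-\psi(\cos\eta)$, $0$ and $\psi(\cos\eta)$ respectively. Since
$\sum_j\sin\theta_j=0$, the sum is again nonnegative. The case $x=0$ follows by
continuity.
\end{proof}

From now on $D$ and $g_\sigma$ also denote the convolution operators on
$L^2(\Rl)$. By (\ref{gfourier}), $0\le D\le1$. Let $h=1+\ln\bar R$ and let
$\chi$ be the indicator function of $\{|x|>h\}$. Use (\ref{wbound}) for
$|x|\le h$, and use (\ref{useries}) with Lemma \ref{l1} for $|x|>h$. This gives
$|w_0(x)-\chi(x)|\le Ce^{-||x|-h|}$ with an absolute constant $C$. The operator
$1_{[0,1]}D$ is of trace class, because the kernel $D$ is smooth and rapidly
decreasing. Cutting the line into unit intervals, we obtain the trace norm
bound
\begin{equation}
\|(w_0-\chi)D\|_1\le C .
\label{tracebound}
\end{equation}

\subsection{The reference determinant}

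In this subsection and the next, $\sigma$ lies in a fixed compact subset of
$\C\setminus2\Z$ and satisfies $|\re\sigma|<2$. Then
$\lambda\notin(-\infty,-1]$, so that
\[
d=\min_{0\le y\le1}|1+y\lambda|\in(0,1].
\]
Constants $C$ may depend on the compact set and on $\rho,p_0$, but not on $d$
or on the site.

We have $(1+\lambda D)^{-1}=1-\lambda g_\sigma$, and this operator has norm at
most $1/d$. Let $\chi'=1-\chi$, and let $Y$ be the inverse of
$1+\lambda\chi D\chi$ on the range of $\chi$. Then $\|Y\|\le1/d$. The reference
operator $W=1+\lambda\chi D$ is block triangular, and its inverse has the
diagonal blocks $Y$ and $1$. Hence $\|W^{-1}\|\le C/d$.

We need the following rough form of the Kac--Akhiezer formula:
\begin{equation}
\kappa:=\det\big[(1+\lambda D)^{-1}W\big],\qquad
|\kappa|\le e^{C/d^3}\,\bar R^{\re a(\sigma)} .
\label{kappa}
\end{equation}
To prove it we use
$\lambda\,\partial_\lambda\ln\kappa=\tr[(1+\lambda D)^{-1}-W^{-1}]$. The
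diagonal block of this operator on the range of $\chi'$ has the trace
$-2h\lambda g_\sigma(0)$. By the formula for the inverse of a block matrix, the
other diagonal block is
\[
\lambda^2\,Y\,\chi D\chi'\,(1+\lambda D)^{-1}\,\chi'D\chi\,Y .
\]
The Hilbert--Schmidt norm of $\chi D\chi'$ is bounded independently of $h$. So
$\partial_\lambda\ln\kappa=-2hg_\sigma(0)+O(d^{-3})$, and this holds with the
same $d$ along the segment from $0$ to $\lambda$. Since
$-2g_\sigma(0)\,d\lambda=da(\sigma)$, integration gives
$\ln\kappa=h\,a(\sigma)+O(d^{-3})$. This proves (\ref{kappa}).

\subsection{The strip $|\re\sigma|<2$}

Put $\tau=\sqrt{p_0}$. We show that if finitely many $\gamma_\nu$ are nonzero,
and all satisfy
\[
|\gamma_\nu|\le\gamma_\nu^*:=(p_*^2/\tau)^{\re\mu_\nu},
\]
then the function (\ref{Phigamma}) obeys
\begin{equation}
|\Phi(\gamma)|\le e^{C/d^3}\,\bar R^{\re a(\sigma)} .
\label{Phibound}
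\end{equation}
This is trivial for $n=0$. By continuity we may assume that the rapidities are
distinct, that $\lambda\ne0$, and that $B_0(\sigma)\ne0$. The last assumption
is harmless because $B_0$ is analytic and $B_0(1)=1$.

\medskip\noindent\emph{Step 1: passing to the line.}
Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $L^2(\Rl)$ and put
$D_x=D(x-\cdot)$. For $|\im x|<\pi$,
\begin{equation}
\|D_x\|\le C(\pi-|\im x|)^{-1/2}.
\label{Dnorm}
\end{equation}
Let $V:L^2\to\C^n$ have the rows $\langle D_{\alpha_i},\cdot\rangle$, and let
$V':\C^n\to L^2$ have the columns $D_{\beta_j}$. Write
$\mathsf G=[g_\sigma(\alpha_i-\beta_j)]$. From (\ref{gfourier}), and from
Cauchy's formula in orders $n$ and $n+1$, we have
\begin{equation}
\mathsf G=\mathsf D-\lambda V(1+\lambda D)^{-1}V',\qquad
V'\mathsf D^{-1}V=D-uDv .
\label{cauchy}
\end{equation}
It follows that
\begin{equation}
B_0=\det\big[(1+\lambda D)^{-1}(1+\lambda uDv)\big]
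=\det\big[(1+\lambda D)^{-1}(1+\lambda w_0D)\big].
\label{B0line}
\end{equation}
For the second equality, expand the logarithms in $\lambda$. The trace class
operators $(uDv)^m-D^m$ and $(w_0D)^m-D^m$ have continuous kernels which agree
on the diagonal, so their traces are equal.

By (\ref{cauchy}) and the formula for the inverse of a finite rank
perturbation,
$(1+\lambda uDv)^{-1}=(1+\lambda D)^{-1}+\lambda\Pi$, where $\Pi$ has the
kernel
\[
\Pi(x,y)=\sum_{i,j}g_\sigma(x-\beta_j)\,(\mathsf G^{-1})_{ji}\,g_\sigma(\alpha_i-y).
\]
Also $(1+\lambda uDv)^{-1}=1-\lambda uD(1+\lambda w_0D)^{-1}v$. Comparing the
two expressions gives
\begin{equation}
\Pi(x,y)=\Pi_0(x,y)
+\lambda\,u(x)v(y)\,\langle D_x,(1+\lambda w_0D)^{-1}w_0D_y\rangle,
\label{Pi}
\end{equation}
\begin{equation}
\Pi_0(x,y)=D(x-y)\big(1-u(x)v(y)\big)
-\lambda\langle D_x,(1+\lambda D)^{-1}D_y\rangle .
\label{Pi0}
\end{equation}
The first term of $\Pi_0$ has no pole at $x-y=\pm\ii\pi$, because
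$u(x)v(x\pm\ii\pi)=1$. So (\ref{Pi}) continues analytically to all $x,y$ with
nonzero real parts and with imaginary parts in $(-\pi,\pi)$.

\medskip\noindent\emph{Step 2: extracting the modes.}
Since $e_\nu(\alpha-\beta)=e_\nu(\alpha)e_\nu(-\beta)$, we have
\begin{equation}
\Phi(\gamma)=B_0\det\big(1+\sqrt\gamma\,\mathsf X\sqrt\gamma\big),\qquad
\mathsf X_{\nu\nu'}=\sum_{i,j}e_\nu(-\beta_j)\,(\mathsf G^{-1})_{ji}\,e_{\nu'}(\alpha_i),
\label{X}
\end{equation}
where $\gamma$ is regarded as a finite diagonal matrix. Let
$H=\ln(\tau/p_*)$. Then $H\ge\ln(1/\tau)>0$ and $\bar Re^{-H}\le\rho/\tau$. For
$\mu=\mu_\nu$ and imaginary $\beta$,
\begin{equation}
e^{\mu\beta}=\frac\ii2\int_{-\pi}^\pi\sgn(y)\,e^{\mu(H+\ii y-\ii\pi\sgn y)}\,
g_\sigma(H+\ii y-\beta)\,dy .
\label{extract}
\end{equation}
To verify this, insert (\ref{gmodes}). The mode $\nu'$, with exponent $\mu'$,
contributes $c_{\nu'}e^{\mu'\beta}$ times
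\[
\frac\ii2\,e^{(\mu-\mu')H}\big(e^{-\ii\pi\mu}-e^{\ii\pi\mu'}\big)
\int_0^\pi e^{\ii(\mu-\mu')y}dy .
\]
This factor equals $\pi\sin\pi\mu$ when $\mu'=\mu$. Otherwise it vanishes,
because either $\mu+\mu'$ is an even integer or $\mu-\mu'$ is a nonzero even
integer.

The function $g_\sigma$ is even, so (\ref{extract}) represents all four
exponentials $e^{\pm\mu\beta_j}$ and $e^{\pm\mu\alpha_i}$. Therefore
\[
\mathsf X_{\nu\nu'}=\iint\Pi(x,y)\,dm_\nu(x)\,dm'_{\nu'}(y).
\]
Each of the measures $m_\nu,m'_\nu$ is carried by one of the segments
$\pm H+\ii(-\pi,\pi)$ and has density at most $Ce^{H\re\mu_\nu}$.

Let $\eta=\min(1,\frac12\ln(1/\tau))$. By (\ref{useries}) and Lemma \ref{l1},
$|u|$ and $|v|$ are at most $C$ on $|\re x|\ge H-\eta$. Hence the first term of
(\ref{Pi0}) is at most $C$ when $x$ and $y$ lie on the segments. If $x-y$ is
within $\eta/2$ of $\pm\ii\pi$, this follows from the maximum principle on the
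disc of radius $\eta$ about $x$. The bound (\ref{Dnorm}) is integrable along
the segments. Integrating (\ref{Pi}) therefore gives
\begin{equation}
\mathsf X_{\nu\nu'}=\mathsf X^0_{\nu\nu'}
+\lambda\langle\mathsf a_\nu,(1+\lambda w_0D)^{-1}w_0\mathsf b_{\nu'}\rangle,
\label{Xsplit}
\end{equation}
where $\mathsf a_\nu=\int u(x)D_x\,dm_\nu(x)$,
$\mathsf b_\nu=\int v(y)D_y\,dm'_\nu(y)$, and
\begin{equation}
|\mathsf X^0_{\nu\nu'}|\le\frac Cd\,e^{H\re(\mu_\nu+\mu_{\nu'})},\qquad
\|\mathsf a_\nu\|,\ \|\mathsf b_\nu\|\le Ce^{H\re\mu_\nu}.
\label{Xbounds}
\end{equation}

\medskip\noindent\emph{Step 3: the estimate.}
We do not need a bound on $(1+\lambda w_0D)^{-1}$. Let $\mathsf a$ be the
operator with rows $\langle\mathsf a_\nu,\cdot\rangle$ and $\mathsf b$ the
operator with columns $\mathsf b_\nu$. By (\ref{B0line}), (\ref{X}),
(\ref{Xsplit}) and the Schur complement formula,
\[
\Phi(\gamma)=\kappa\,\det\left[1+
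\begin{pmatrix}
\lambda W^{-1}(w_0-\chi)D&-\lambda W^{-1}w_0\mathsf b\sqrt\gamma\\[2pt]
\sqrt\gamma\,\mathsf a&\sqrt\gamma\,\mathsf X^0\sqrt\gamma
\end{pmatrix}\right].
\]
We have
$\sum_\nu(\gamma_\nu^*)^{1/2}e^{H\re\mu_\nu}=\sum_\nu\tau^{\re\mu_\nu/2}\le C$.
Together with (\ref{tracebound}), (\ref{Xbounds}) and $|w_0|\le1$, this shows
that the block operator has trace norm at most $C/d$. Now (\ref{Phibound})
follows from (\ref{kappa}) and the inequality $|\det(1+Z)|\le e^{\|Z\|_1}$.

Since $\Phi$ is affine in each $\gamma_\nu$, Cauchy's estimates turn
(\ref{Phibound}) into
\[
|\Phi_U|\le e^{C/d^3}\bar R^{\re a(\sigma)}
\prod_{\nu\in U}\big(1+|c_\nu|/\gamma^*_\nu\big).
\]
Summing over all finite sets $U$, we get
\[
\sum_U|\Phi_U|\prod_{\nu\in U}p_*^{2\re\mu_\nu}
\le e^{C/d^3}\bar R^{\re a(\sigma)}
\prod_\nu\big(1+p_0^{2\re\mu_\nu}+|c_\nu|\tau^{\re\mu_\nu}\big),
\]
and the last product is at most $C$. By Lemma \ref{l1},
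$|P_q|^2p_*^{2q}\le16\rho^2q^2p_0^{2q-2}$. So the absolute values of the terms
of the Taylor series of $\mathcal N(p_*)$ also have a sum at most $C$. Finally,
$\bar Rp_*$ lies between $p_0$ and $\rho$. Hence (\ref{modesum}) gives
\begin{equation}
\big|B_j(\sigma+4l)\,p_*^{a_{l,j}}\big|\le e^{C/d^3}
\label{strip}
\end{equation}
for all sites and all $l,j$.

\subsection{The line $\re\sigma=2$}

Regard the expressions $B_j(\sigma+4l)p_*^{a_{l,j}}$ as a family of holomorphic
functions on $\C\setminus2\Z$, indexed by the site and by $l,j$. This family is
invariant under $\sigma\to\sigma+4$. By (\ref{strip}) it is locally bounded
away from the lines $\re\sigma\in2+4\Z$.

It remains to bound the family near a point $2+\ii y_0$ with $y_0\ne0$. Near
such a point $d\ge|\im\lambda|/|\lambda|\ge c\,|\re\sigma-2|$ for some $c>0$.
Apply (\ref{strip}) at $\sigma$ on the left of the line, and at $\sigma-4$ on
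the right. On a small rectangle about the point, every member of the family is
then bounded by $\exp(C|\re\sigma-2|^{-3})$.

We use the following theorem of Levinson \cite[Theorem XLIII]{levinson}. Let
$\mathcal M\ge e$ be a decreasing function on $(0,x_1)$ with
$\int_0^{x_1}\ln\ln\mathcal M(x)\,dx<\infty$. Then the holomorphic functions on
a rectangle $|x|<x_1$, $|y|<y_1$ which satisfy
$|F(x+\ii y)|\le\mathcal M(|x|)$ are uniformly bounded on each compact subset.
Our bound satisfies this hypothesis, so (\ref{goal}) is proved.

To deduce Theorem \ref{t2}, apply (\ref{goal}) with $2\max(\rho,1)$ and
$\sqrt{p_0}$ in place of $\rho$ and $p_0$. For $p$ as in the theorem we then
have $p/p_*\le\max(\frac12,\sqrt{p_0})<1$, and $p/p_*$ lies between constant
multiples of $\bar Rp$. Each term of (\ref{res1}) is at most
$C(p/p_*)^{\re a_{l,j}}$. The number of exponents with real part below a given
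level grows polynomially with that level, so summation gives (\ref{res2}).

For $\lambda=\pm1$ we express each group by Cauchy's formula on a circle about
$\sigma_0$. Let $b'<b$. If the circle is small enough, every exponent which is
at least $b$ at $\sigma_0$ has real part at least $b'$ on the circle. Then
(\ref{res2}) bounds the tail of the grouped series by $C(\bar Rp)^{b'}$.

\section{The large distance expansion}

We compare (\ref{res1}) with a second expansion of $S$, taken at fixed $r=Rp$.

\subsection{Expansion at fixed scaled distance}

\begin{lemma}\label{l2}
Let $\lambda$ lie in a compact set. There are a number $A\ge1$ and functions
$h_i(r,z)$ such that, for every $J\ge1$, all sites with $n\ge1$ and all
$0<t<1$,
\begin{equation}
\Big|S(\lambda)-\sum_{i=0}^{J-1}R^{-2i}h_i(r,z)\Big|
\le C_J\,R^{-2J}(1+1/r)^Ae^{-r}.
\label{outer}
\end{equation}
The function $h_i$ is a polynomial of degree at most $i$ in $z_q,\bar z_q$ with
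$3\le q\le2i+1$. Moreover $h_0=\mathcal G$, and for some function $\tilde h$,
\begin{equation}
h_1=-\tfrac1{16}(r\partial_r)^2\mathcal G+r^3\partial_r\mathcal G
+\tilde h(r)\re z_3 .
\label{h1}
\end{equation}
\end{lemma}

\begin{proof}
Shift each variable in (\ref{Sdef}) by $L/2$, so that $|x_i|<L/2$. By
(\ref{fdef}) the weight becomes
\begin{equation}
w(x+L/2)=\exp\Big(-4r\sum_{q\ {\rm odd}}\frac{p^{q-1}}{q(1-p^{2q})}
\big(z_qe^{-qx}+\bar z_qe^{qx}\big)\Big).
\label{wouter}
\end{equation}
Here $z_1=1$, and $|z_q|\le q$ by Lemma \ref{l1}. Since
$|w(x)|=\prod_{l\in\Z}|w_0(x+lL)|$, the bound (\ref{wbound}) shows that
(\ref{wouter}) has modulus at most $\exp(-2re^{|x|})$. Also $|f|\le1$ on the
real line and $0<f'(0)\le\frac12$. So the $m$ particle integrand, including the
factor $(f'(0)/\pi)^m$ and extended by zero to $\Rl^m$, is bounded by
\begin{equation}
C^m\prod_{i=1}^m\exp(-2re^{|x_i|}).
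\label{integrand}
\end{equation}

Now hold $r$, $z$ and $x$ fixed, and replace $p$ in (\ref{fdef}) and
(\ref{wouter}) by a complex variable $\zeta$. Let $X=\max_i|x_i|$ and
$\zeta_0=c\,e^{-X}/m$, where $c$ is a small absolute constant. For
$|\zeta|\le\zeta_0$, each $f(x_i-x_j)$ differs from $\tanh\frac12(x_i-x_j)$ by
a factor $\exp O(m^{-2})$. The exponent in (\ref{wouter}) differs from
$-8r\cosh x$ by $O(c^2re^{|x|})$. Hence the integrand is an even holomorphic
function of $\zeta$ on this disc, and it still obeys (\ref{integrand}).

It follows that the true integrand differs from its Taylor polynomial of degree
$2J-2$ in $p$ by at most $C_J(p/\zeta_0)^{2J}$ times (\ref{integrand}). If
$p\le\zeta_0/2$, then $X<L/2$ and this is Cauchy's estimate for the remainder.
If $p>\zeta_0/2$, the integrand and each Taylor term satisfy the bound
separately.

We now use $e^{2JX}\le\sum_ie^{2J|x_i|}$ and
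\[
\int_{\Rl}e^{-2re^{|x|}}dx\le2\ln(1+1/r),\qquad
\int_{\Rl}e^{2J|x|-2re^{|x|}}dx\le C_Jr^{-2J}e^{-r}.
\]
The total error is at most
\[
C_J\,(p/r)^{2J}e^{-r}\sum_{m\ge1}\frac{(C|\lambda|)^mm^{2J+1}}{m!}
\big(2\ln(1+1/r)\big)^{m-1}.
\]
Since $m^{2J+1}\le C_J2^m$, this gives (\ref{outer}) with $A$ independent of
$J$. Here $h_i$ is $r^{2i}$ times the sum of the integrated coefficients of
$p^{2i}$. That sum converges by the same estimates. Its polynomial dependence
on $z$, and the identity $h_0=\mathcal G$, are clear from (\ref{wouter}).

The coefficient of $p^2$ in the integrand is the integrand of (\ref{Gdef})
multiplied by
\[
-4\sum_{i,j=1}^me^{x_i-x_j}-8r\sum_i\cosh x_i
-\frac{4r}3\sum_i\big(z_3e^{-3x_i}+\bar z_3e^{3x_i}\big).
\]
If $8r\cosh x$ in (\ref{Gdef}) is replaced by $4r_1e^x+4r_2e^{-x}$, a shift of
the variables shows that the result is $\mathcal G(\sqrt{r_1r_2})$. So the
first term contributes
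\[
-\tfrac14\,\partial_{r_1}\partial_{r_2}\mathcal G(\sqrt{r_1r_2})\big|_{r_1=r_2=r}
=-(16r^2)^{-1}(r\partial_r)^2\mathcal G .
\]
The second term contributes $r\partial_r\mathcal G$. By the symmetry $x\to-x$,
the third contributes a multiple of $\re z_3$. This proves (\ref{h1}).
\end{proof}

\subsection{The connection coefficients}

We prove Theorem \ref{t3}. Fix $j$, write $a=a_{0,j}$, and put
$\mathsf B=B_j(\sigma)R^{-a}$. The values of $\sigma$ at which $a$ equals
another exponent $a_{l,j'}$ form a locally finite subset of the real axis. We
first let $\sigma$ range over a compact set which avoids this subset and $2\Z$.

Take $J$ large. Let $R\ge1$ and $r\le\frac12$, so that $p\le\frac12$. By
Theorem \ref{t2}, $S$ equals $\mathsf B\,r^a$, plus a combination of a fixed
finite list of other powers $r^{a'}$, plus an error $O(r^{2J})$ which is
uniform in the site. Choose $\tau<1$ so close to $1$ that $\tau^{a'}\ne\tau^a$
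for every $a'$ in the list. Let $(\mathsf TF)(r)=F(\tau r)$, and for $m\ge1$
define
\[
\Lambda_mF=2^{ma}\Big(\prod_{a'}\frac{\mathsf T-\tau^{a'}}{\tau^a-\tau^{a'}}\,F\Big)(2^{-m}).
\]
Then $\Lambda_mr^a=1$ and $\Lambda_mr^{a'}=0$. Apply $\Lambda_m$ to $S$ at a
fixed site, and use Lemma \ref{l2}. With $A'=A+\max|\re a|$, which does not
depend on $J$, we get
\begin{equation}
\mathsf B=\sum_{i=0}^{J-1}R^{-2i}\,\Lambda_mh_i+O\big(2^{m(A'-2J)}\big)
\qquad\mbox{for all sites with }R\ge2^m .
\label{match}
\end{equation}
Each $\Lambda_mh_i$ is a polynomial in $z$, and it lies in a finite dimensional
space which does not depend on $m$.

Repeating every rapidity of a site $\ell$ times multiplies $R$ by $\ell$ and
leaves the $z_q$ unchanged. Take a site with $R\ge1$ and repeat it
$\ell=2^{m+1},2\cdot2^{m+1},\dots,J\cdot2^{m+1}$ times. For each of these $J$
sites, subtract (\ref{match}) with index $m$ from (\ref{match}) with index
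$m+1$. Solving the resulting Vandermonde system gives
\begin{equation}
\Lambda_{m+1}h_i-\Lambda_mh_i=O\big(2^{m(2i+A'-2J)}\big)
\label{telescope}
\end{equation}
at the value of $z$ belonging to the chosen site. Viewed as functions on the
set of sites, the polynomials of our finite dimensional space are bounded, and
they are determined by their values at finitely many sites. Hence
(\ref{telescope}) holds uniformly over all sites.

If $2i<2J-A'$, it follows that $\Lambda_mh_i$ converges to a polynomial
$\mathsf c_{j,i}$, at the rate (\ref{telescope}). For the remaining $i$ we have
$\Lambda_mh_i=O(m2^{m(2i+A'-2J)})$. Given a site with $R\ge2$, choose $m$ with
$2^m\le R<2^{m+1}$. Then (\ref{match}) becomes
\[
\mathsf B=\sum_{2i<2J-A'}\mathsf c_{j,i}R^{-2i}+O\big(R^{A'-2J}\ln R\big).
\]
Repetition of rapidities shows that the values of the $\mathsf c_{j,i}$ do not
depend on $J$. Since $J$ is arbitrary, we obtain (\ref{res3}). The sites with
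$1\le R<2$ are covered by Theorem \ref{t2}.

The function $\mathsf B$ is holomorphic at the excluded points which are not
even integers. For $j=0$ it is also holomorphic at $\sigma=0$, by (\ref{B0}).
Cauchy's formula on a small circle extends (\ref{res3}) to these points, with
coefficients which are holomorphic in $\sigma$.

It remains to compute the two coefficients in (\ref{res4}). The coefficient
$\mathsf c_{0,0}$ does not depend on the site, so it can be read off from
(\ref{diagasym}). Next let $R\to\infty$ with $r$ fixed. Theorem \ref{t2}, Lemma
\ref{l2} and (\ref{res3}) give
\begin{equation}
\mathcal G(r;\lambda)=\sum_{l,j}\mathsf c_{j,0}(\sigma+4l)\,r^{a_{l,j}} .
\label{Gseries}
\end{equation}
By (\ref{goal}) this series converges absolutely for all $r>0$, so it may be
differentiated term by term.

Let $\sigma$ be nonreal and $j=0$. By (\ref{Gseries}), the result of applying
$\Lambda_m$ to the first two terms of (\ref{h1}) tends to
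$-a(\sigma)^2\mathsf c_{0,0}/16$. Therefore
\[
\frac{\mathsf c_{0,1}}{\mathsf c_{0,0}}
=-\frac{(1-\sigma^2)^2}{256}+\tilde c(\sigma)\re z_3
\]
for some $\tilde c(\sigma)$. On the diagonal $z_3=1$, and (\ref{diagasym}) gives
$\tilde c(\sigma)=-(1-\sigma^2)(9-\sigma^2)/768$. The formula extends to real
$\sigma$ by holomorphy. This completes the proof of Theorem \ref{t3}.

\subsection{Comparison with the scaling function}

We prove Theorem \ref{t4}. For $r\ge\frac12$ it follows from Lemma \ref{l2}
with $J=1$. Let $r\le\frac12$ and put $a_0=\re a(\sigma)\le0$. Since
$0\le\re\sigma\le1$, every exponent in the series for $S(\lambda)$ and
$S(-\lambda)$ has real part at least $a_0$. We must show that
\begin{equation}
S-\mathcal G=O(R^{-2}r^{a_0}).
\label{last}
\end{equation}

Suppose first that $R\le2r^{-A}$. In (\ref{res1}) and (\ref{Gseries}) keep the
terms whose exponents have real part less than $2A$. By Theorem \ref{t2} the
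two remainders are $O(r^{2A})=O(R^{-2})$. By Theorem \ref{t3} each of the
finitely many retained terms differs from its limit by $O(R^{-2}r^{a_0})$. This
proves (\ref{last}) in this range for $\sigma\ne0$.

For $\sigma=0$ we argue in the same way with the grouped series. The first
group of $S(1)$ is $B_0(0)p^{-1/4}$, to which (\ref{res4}) applies. Every other
group of $S(\pm1)$ has exponent at least $3/4$, and it is estimated by Cauchy's
formula on a small circle.

Suppose now that $R\ge r^{-A}$. Lemma \ref{l2} with $J=2$ gives
$S-\mathcal G=R^{-2}(h_1+O(1))$. The two ranges overlap for
$r^{-A}\le R\le2r^{-A}$. The overlap contains a diagonal site, where $z_3=1$,
and a row site of the isotropic lattice, where $z_3=-1$. At these two sites
(\ref{last}) is already known, so $h_1=O(r^{a_0})$ there. By (\ref{h1}), $h_1$
is affine in $\re z_3$, and $|z_3|\le3$. Hence $h_1=O(r^{a_0})$ at every site.
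This gives (\ref{last}) in the second range, and Theorem \ref{t4} is proved.

\end{document}
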